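\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\noneD}{\mathsf{I}}
\newcommand{\downD}{{\curlywedge}}
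\newcommand{\upD}{{\curlyvee}}
\newcommand{\bothD}{\mathsf{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\title{Extension complexity of associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the extension complexity of the classical associahedron up to one logarithmic factor. For the upper bound, we use the walls of permutrees to show that every permutreehedron of dimension~$n-1$, including the associahedra of Loday and of Hohlweg and Lange, is a projection of a polyhedron with $O(n \log^2 n)$ facets. For the lower bound, we show that every realization of the associahedron requires $\Omega(n \log n)$ inequalities, although it has only exponentially many faces. More precisely, its rectangle covering number is~$\Theta(n \log n)$. It also follows that the extension complexities of two realizations can differ by a polynomial factor.
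\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

The cube, the associahedron and the permutahedron of dimension~$n-1$ have respectively a linear, a quadratic and an exponential number of facets. These numbers can greatly overestimate the size of a linear description, because a polytope may be the projection of a much simpler one. The \defn{extension complexity}~$\xc(P)$ of a polytope~$P$ is the least number of inequalities in a linear system which projects onto~$P$. Its study goes back to M.~Yannakakis~\cite{Yannakakis}. It is linear for the cube, and M.~Goemans~\cite{Goemans} proved that it has order~$n \log n$ for the permutahedron. His upper bound comes from sorting networks, and his lower bound from counting faces.

The associahedron lies between the cube and the permutahedron in many respects, see~\cite{PilaudSantosZiegler} for a survey. This raises the problem of finding its extension complexity, in particular for J.-L.~Loday's realization~$\Asso(n)$~\cite{Loday}, and of deciding how much it depends on the realization. We recall this question being asked by V.~Pilaud, though we cannot give a precise reference. To our knowledge, nothing was known beyond the obvious orders of magnitude: the facets give a quadratic upper bound, and counting faces gives only a linear lower bound. We show that neither is correct.

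\begin{theorem}
\label{thm:main}
There are constants~$c, C > 0$ such that, for all~$n \ge 2$,
\[
c \, n \log n \le \xc(\Asso(n)) \le C \, n \log^2 n.
\]
The lower bound holds for every polytope combinatorially equivalent to~$\Asso(n)$. The upper bound holds for every permutreehedron of dimension~$n-1$.
\end{theorem}

\begin{table}[h]
\begin{tabular}{l|c|c|c}
 & cube & associahedron & permutahedron \\
\hline
number of facets & $\Theta(n)$ & $\Theta(n^2)$ & $2^n-2$ \\
logarithm of the number of faces & $\Theta(n)$ & $\Theta(n)$ & $\Theta(n \log n)$ \\
extension complexity & $\Theta(n)$ & $\Omega(n \log n)$, $O(n \log^2 n)$ & $\Theta(n \log n)$
\end{tabular}
\medskip
\caption{Three measures of complexity for three polytopes of dimension~$n-1$.}
\end{table}

Our starting point is the theory of \defn{permutrees} of V.~Pilaud and V.~Pons~\cite{PilaudPons}. They pass from the permutahedron to the associahedra and to the cube by placing \defn{walls} at some positions of~$[n]$, each wall deleting some inequalities of the permutahedron. Deleting inequalities from a polytope can increase its extension complexity, but walls do so in a controlled way. The paper develops this observation as follows.

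\begin{description}
\item[Upper bound] Each remaining inequality lies on the left of a given wall, lies on its right, or passes it. Those which pass it fit in a distributive lattice of subsets, and can all be certified by a single point of a permutahedron. Cutting recursively along median walls gives the upper bound, for all permutreehedra at once (Section~\ref{sec:upper}).
\smallskip
\item[Lower bound] The same dyadic decomposition sorts the diagonals of a polygon into~$\log n$ scales. Each scale needs about~$n$ inequalities, and the difficulty is to show that different scales cannot share them. We do it by constructing a random non-crossing set of diagonals, adapted to the given extended formulation (Section~\ref{sec:lower}).
\smallskip
\item[Realizations] We prove that the rectangle covering number of the associahedron has order exactly~$n \log n$. In contrast, generic realizations need~$\Omega(n^{3/2})$ inequalities. We also treat cyclohedra and tree associahedra (Section~\ref{sec:further}).
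\end{description}

We do not close the gap of a factor~$\log n$ in Theorem~\ref{thm:main}.

Several ingredients are borrowed. We use the formulation of~\cite{Goemans} as a building block. The minimax step of Section~\ref{subsec:implications} is an instance of A.~Frank's sandwich theorem~\cite{Frank}, seen through L.~Lov\'asz's extension~\cite{Lovasz}. Grouping inequalities by a common element goes back to R.~K.~Martin~\cite{Martin}, and separators were used for spanning tree polytopes in~\cite{AprileEtAl}. For the lower bound, rectangle coverings come from~\cite{Yannakakis, FioriniKaibelPashkovichTheis}. The covering problem that we obtain is a non-crossing analogue of that for cover-free families~\cite{ErdosFranklFuredi}. It is also related to covering chords by pairwise crossing families, where the order~$n \log n$ already appears in the work of A.~Kostochka and J.~Kratochv\'il~\cite{KostochkaKratochvil}. Our sets need not be pairwise crossing, and handling this is the purpose of Section~\ref{subsec:transversals}.

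%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Permutreehedra and extended formulations}
\label{sec:preliminaries}

\subsection{Permutreehedra}
\label{subsec:permutreehedra}

For~$x \in \R^n$ and~$I \subseteq [n]$, we write~$x(I) := \sum_{i \in I} x_i$. We set~$f(k) := \binom{k+1}{2}$, so that
\begin{equation}
\label{eq:f}
f(k+\ell) = f(k) + k\ell + f(\ell).
\end{equation}
Intervals such as~$[u,v]$ and~$(u,v)$ consist of integers when~$u,v$ are positions in~$[n]$. The \defn{permutahedron}~$\Perm(n)$ is the convex hull of the permutations of the vector~$(1, \dots, n)$. It is defined by~$x([n]) = f(n)$ and~$x(I) \ge f(|I|)$ for all~$I \subseteq [n]$.

A \defn{decoration} is a word~$\delta \in \{\noneD, \downD, \upD, \bothD\}^n$. Position~$b$ has a \defn{lower wall} if~$\delta_b \in \{\downD, \bothD\}$, and an \defn{upper wall} if~$\delta_b \in \{\upD, \bothD\}$.

\begin{definition}
\label{def:admissible}
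A set~$I \subseteq [n]$ is \defn{admissible} for~$\delta$ if, for all~$1 \le a < b < c \le n$,
\begin{enumerate}[(i)]
\item if~$b$ has a lower wall and~$a,c \in I$, then~$b \in I$,
\item if~$b$ has an upper wall and~$a,c \notin I$, then~$b \notin I$.
\end{enumerate}
The \defn{permutreehedron} of~$\delta$ is
\[
\PT(\delta) := \set{x \in \R^n}{x([n]) = f(n) \text{ and } x(I) \ge f(|I|) \text{ for all admissible } I}.
\]
\end{definition}

This is the polytope constructed in~\cite{PilaudPons}. Its inequalities are indexed there by the edge cuts of the $\delta$-permutrees, which correspond exactly to the proper non-empty admissible sets by a result of D.~Albertin, V.~Pilaud and J.~Ritter~\cite{AlbertinPilaudRitter}. The map~$x \mapsto (n+1)\one - x$ sends~$\PT(\delta)$ to the permutreehedron of the decoration where~$\downD$ and~$\upD$ are exchanged.

\begin{example}
The permutreehedron~$\PT(\delta)$ is:
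\begin{enumerate}[(i)]
\item the permutahedron when~$\delta = \noneD^n$,
\item the associahedron~$\Asso(n)$ of J.-L.~Loday~\cite{Loday} when~$\delta = \downD^n$, for which the admissible sets are the intervals,
\item an associahedron of C.~Hohlweg and C.~Lange~\cite{HohlwegLange} when~$\delta \in \{\downD, \upD\}^n$,
\item a parallelepiped when~$\delta = \bothD^n$.
\end{enumerate}
\end{example}

A \defn{realization} of~$\Asso(n)$ is any polytope with the same face lattice. It is simple and $(n-1)$-dimensional. Its facets correspond to the diagonals of a convex $(n+2)$-gon and its vertices to the triangulations. A vertex lies on a facet when the triangulation contains the diagonal.

\subsection{Extended formulations}
\label{subsec:extended}

An \defn{extended formulation} of \defn{size}~$m$ of a polyhedron~$P$ is a polyhedron~$Q$, defined by~$m$ linear inequalities and any number of linear equations, together with an affine map~$\pi$ such that~$\pi(Q) = P$. The least possible size is~$\xc(P)$. It does not increase when passing to a face, to an affine section or to an affine image, and~$\xc(P \cap P') \le \xc(P) + \xc(P')$.

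A \defn{comparator}~$(a,b)$ acts on~$z \in \R^s$ by replacing~$(z_a, z_b)$ with~$(\min(z_a,z_b), \max(z_a,z_b))$. A \defn{network} is a sequence of comparators.

\begin{theorem}[\cite{Goemans}]
\label{thm:Goemans}
For any network with~$r$ comparators on~$\R^s$, there is a polytope~$Q \subseteq \Perm(s)$ with~$\xc(Q) \le 2r$ which contains all permutations of~$(1, \dots, s)$ sorted by this network. Moreover, $\xc(\Perm(s)) = \Theta(s \log s)$.
\end{theorem}

The upper bound in the last sentence uses the sorting networks of M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi~\cite{AjtaiKomlosSzemeredi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The upper bound}
\label{sec:upper}

In this section, we construct small extended formulations for all permutreehedra. For a family~$\cL$ of subsets of~$[n]$, let
\[
P(\cL) := \set{x \in \R^n}{x(I) \ge f(|I|) \text{ for all } I \in \cL}.
\]
Note that~$P(\cL \cup \cL') = P(\cL) \cap P(\cL')$. We first single out families whose polyhedron is about as cheap as a permutahedron, and then cover the admissible sets by such families.

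\subsection{Implication families}
\label{subsec:implications}

\begin{definition}
Let~$E, X$ be disjoint subsets of~$[n]$ and let~$A \subseteq X \times X$. A set~$K \subseteq X$ is \defn{closed} if~$a \in K$ implies~$b \in K$ for all~$(a,b) \in A$. We say that~$\set{E \cup K}{K \text{ closed}}$ is an \defn{implication family} with~$|X|$ \defn{free elements} and~$|A|$ \defn{implications}.
\end{definition}

\begin{proposition}
\label{prop:implications}
If~$\cL$ is an implication family with~$s$ free elements and~$t$ implications, then
\[
\xc(P(\cL)) \le \xc(\Perm(s)) + 2s + t + 1.
\]
\end{proposition}

\begin{proof}
Regard~$\Perm(s)$ as a polytope in~$\R^X$, with canonical basis~$(e_i)_{i \in X}$. For~$x \in \R^n$, define~$\tau := x(E) - f(|E|)$, and~$y \in \R^X$ by~$y_i := x_i - |E|$. By~\eqref{eq:f}, the point~$x$ lies in~$P(\cL)$ if and only if
\begin{equation}
\label{eq:closed}
\tau + y(K) \ge f(|K|) \qquad \text{for all closed } K.
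\end{equation}
We claim that this holds if and only if there exist~$z \in \Perm(s)$, $\alpha, \beta \in \R_{\ge 0}^X$ and~$\gamma \in \R_{\ge 0}^A$ with
\begin{equation}
\label{eq:formulation}
z - y = \beta - \alpha + \sum_{(a,b) \in A} \gamma_{ab} \, (e_a - e_b)
\qquad\text{and}\qquad
\beta(X) \le \tau.
\end{equation}
The statement then follows by counting inequalities.

Assume~\eqref{eq:formulation} and let~$K$ be closed. Each vector~$e_a - e_b$ with~$(a,b) \in A$ has a non-positive sum on~$K$. Therefore~$z(K) - y(K) \le \beta(X) \le \tau$. Since~$z(K) \ge f(|K|)$, we obtain~\eqref{eq:closed}.

Conversely, assume~\eqref{eq:closed}, and consider the polytope
\[
O := \set{\theta \in \R^X}{0 \le \theta_i \le 1 \text{ for } i \in X, \text{ and } \theta_a \le \theta_b \text{ for } (a,b) \in A}.
\]
Fix~$\theta \in O$. The sets~$K_\lambda := \set{i \in X}{\theta_i > \lambda}$ are closed and nested. Let~$z$ be a vertex of~$\Perm(s)$ which numbers the elements of~$X$ by weakly decreasing value of~$\theta$. Then~$z(K_\lambda) = f(|K_\lambda|)$ for all~$\lambda$, so that
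\[
\langle z - y, \theta \rangle = \int_0^1 \big( f(|K_\lambda|) - y(K_\lambda) \big) \, d\lambda \le \tau.
\]
By the minimax theorem, there is a single point~$z \in \Perm(s)$ such that~$\langle z-y, \theta \rangle \le \tau$ for all~$\theta \in O$. Linear programming duality over~$O$ now provides~$\alpha, \beta, \gamma$ as in~\eqref{eq:formulation}.
\end{proof}

\subsection{Cutting along a wall}
\label{subsec:cutting}

Fix a decoration~$\delta$. We say that~$I \subseteq [n]$ is \defn{constant} on an interval if it contains this interval or is disjoint from it. A \defn{window} is a pair of positions~$u < v$. We denote by~$\cB(u,v)$ the family of admissible sets which are constant on~$[1,u]$ and constant on~$[v,n]$. In particular, $\cB(1,n)$ consists of all admissible sets.

\begin{lemma}
\label{lem:cutting}
Let~$u < v$ be a window.
\begin{enumerate}[(i)]
\item If no position in~$(u,v)$ has a wall, then~$\cB(u,v)$ is a union of four implication families.
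\item If~$j \in (u,v)$ has a wall, then~$\cB(u,v)$ is the union of~$\cB(u,j)$, of~$\cB(j,v)$, and of at most four implication families.
\end{enumerate}
All these implication families have at most~$v-u$ free elements and at most~$2(v-u)$ implications.
\end{lemma}

\begin{proof}
If~$I$ is constant on~$[1,u]$ and on~$[v,n]$, the conditions of Definition~\ref{def:admissible} automatically hold for~$b \le u$ and for~$b \ge v$. This proves~(i): take~$X = (u,v)$, no implication, and the four possible choices for~$E$.

For~(ii), let~$\cL$ be the family of all sets~$I$ which are constant on~$[1,u]$ and on~$[v,n]$ and satisfy the following conditions:
\begin{enumerate}[(a)]
\item $j \in I$ if~$j$ has a lower wall, and~$j \notin I$ if~$j$ has an upper wall;
\item for all~$a \in [u,v]$ and all~$b$ strictly between~$a$ and~$j$,
\[
a \in I \Rightarrow b \in I \quad \text{if $b$ has a lower wall,}
\qquad
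b \in I \Rightarrow a \in I \quad \text{if $b$ has an upper wall.}
\]
\end{enumerate}
In particular, $\cL$ is empty when~$\delta_j = \bothD$.

We first check that any~$I \in \cL$ is admissible. Consider~$a < b < c$ with~$u < b < v$. If~$b = j$, we use~(a). If~$b < j$, we apply~(b) to~$\max(a,u)$, which lies in~$I$ exactly when~$a$ does. If~$b > j$, we apply~(b) to~$\min(c,v)$. Hence~$\cL \subseteq \cB(u,v)$, and clearly~$\cB(u,j) \cup \cB(j,v) \subseteq \cB(u,v)$.

Conversely, let~$I \in \cB(u,v)$ belong neither to~$\cB(u,j)$ nor to~$\cB(j,v)$. Then each of~$[1,j]$ and~$[j,n]$ meets both~$I$ and its complement. If~$j \notin I$, then~$I$ has elements on both sides of~$j$, so that~$j$ has no lower wall. Likewise, if~$j \in I$ then~$j$ has no upper wall. This proves~(a). For~$a < b < j$, we obtain the two implications of~(b) from Definition~\ref{def:admissible}, by choosing~$c \in [j,n]$ respectively in~$I$ and outside~$I$. The case~$j < b < a$ is symmetric. Thus~$I \in \cL$.

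It remains to split~$\cL$. By transitivity, it suffices in~(b) to keep, for each~$a \ne j$ and each of the two kinds of walls, the position~$b$ closest to~$a$. This leaves at most~$2(v-u)$ implications. Divide~$\cL$ into four parts according to~$I \cap \{u,v\}$. Each part is defined by these implications, together with the prescribed membership of~$j$ and of all positions outside~$(u,v)$. A non-empty part is thus stable under union and intersection. It has a smallest element~$E$ and a largest element~$E \sqcup X$, with~$X \subseteq (u,v)$. As both satisfy all implications, a set between~$E$ and~$E \sqcup X$ can only violate an implication whose two ends lie in~$X$. The part is therefore an implication family of the required size.
\end{proof}

\subsection{Balanced recursion}
\label{subsec:recursion}

We now obtain the upper bound of Theorem~\ref{thm:main}, in a form which interpolates with the bound of M.~Goemans.

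\begin{theorem}
\label{thm:upper}
If~$n \ge 2$ and exactly~$k$ positions of~$\delta$ have a wall, then
\[
\xc(\PT(\delta)) = O \big( n \log n \, \log(k+2) \big),
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
Start from the window~$1 < n$ and apply Lemma~\ref{lem:cutting} repeatedly. Each time, choose for~$j$ a median of the positions of~$(u,v)$ which have a wall. The number of such positions is at least halved at each step, so there are at most~$1 + \lceil \log_2(k+1) \rceil$ generations of windows. The admissible sets form the union of all implication families produced along the way. By Proposition~\ref{prop:implications} and Theorem~\ref{thm:Goemans}, the families produced by a window~$u < v$ cost~$O((v-u) \log n)$ inequalities. Within one generation, the lengths~$v-u$ sum to at most~$n-1$. We conclude by intersecting all these polyhedra with the hyperplane~$x([n]) = f(n)$.
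\end{proof}

\begin{example}
For~$\Asso(n)$, the first step handles the intervals containing the middle position. There are about~$n^2/4$ of them, and they cost only~$O(n \log n)$ inequalities. All other intervals lie in one of the two halves.
\end{example}

\begin{remark}
For~$\delta \in \{\downD, \upD\}^n$, one can avoid the networks of~\cite{AjtaiKomlosSzemeredi} and their large constants. Indeed, the implications~(b) then totally order the positions on each side of~$j$. The closed sets are thus the unions of initial segments of two chains. The vertex~$z$ associated to~$\theta$ in the proof of Proposition~\ref{prop:implications} can then be chosen increasing along both chains, so it is sorted by K.~Batcher's merging network~\cite{Batcher}, which has~$O(s \log s)$ comparators. We may therefore replace~$\Perm(s)$ by the polytope~$Q$ of Theorem~\ref{thm:Goemans} for this network.
\end{remark}

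%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The lower bound}
\label{sec:lower}

This section only uses the incidences between the vertices and the facets of the associahedron. Its conclusion thus applies to all realizations.

\subsection{Separating families}
\label{subsec:separating}

\begin{definition}
A family~$\cR$ of sets of diagonals of the $(n+2)$-gon is \defn{separating} if, for any triangulation~$T$ and any diagonal~$p \notin T$, there is~$R \in \cR$ with~$p \in R$ and~$R \cap T = \varnothing$. We denote by~$\rc(n)$ the least size of a separating family.
\end{definition}

In the language of~\cite{FioriniKaibelPashkovichTheis}, $\rc(n)$ is the \defn{rectangle covering number} of the associahedron. Observe that~$T$ can be replaced in this definition by any non-crossing set~$G$ of diagonals with~$p \notin G$. Indeed, one can complete~$G$ to a triangulation and flip~$p$ if it appears. The next statement is the classical bound of~\cite{Yannakakis}.

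\begin{lemma}
\label{lem:rcxc}
Any realization~$P$ of~$\Asso(n)$ satisfies~$\xc(P) \ge \rc(n)$.
\end{lemma}

\begin{proof}
Let~$\pi : Q \to P$ be an extended formulation. For a diagonal~$p$, the preimage~$Q_p$ of the corresponding facet is a non-empty face of~$Q$. To each inequality of~$Q$, associate the set~$R$ of diagonals~$p$ such that this inequality is tight on all of~$Q_p$. Given~$p \notin T$, choose~$y \in Q$ projecting to the vertex of~$T$. Since~$y \notin Q_p$, some inequality is tight on~$Q_p$ but not at~$y$. Its set~$R$ contains~$p$. It contains no~$q \in T$, because~$y \in Q_q$ for all~$q \in T$.
\end{proof}

\subsection{Boxes and hooks}
\label{subsec:boxes}

Consider~$N = 2^h$ points in convex position, labeled~$0, \dots, N-1$ in cyclic order. A \defn{chord} is a pair~$(x,y)$ of labels with~$x < y$, called its left and right endpoints.

A \defn{dyadic interval} is a set of labels~$D = \{2L\sigma, \dots, 2L(\sigma+1)-1\}$, where~$\sigma$ is an integer and the \defn{scale}~$L = L(D)$ belongs to~$\{1, 2, 4, \dots, N/2\}$. Its left and right halves are denoted~$D^-$ and~$D^+$, and its \defn{box} is the set of chords~$D^- \times D^+$. Each chord~$q$ lies in the box of a unique dyadic interval~$D(q)$, and we give it the \defn{weight}~$w(q) := 1/L(D(q))$. There are~$N/(2L)$ boxes of scale~$L$, each of weight~$L$. Hence
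\begin{equation}
\label{eq:totalWeight}
\sum_q w(q) = \frac{Nh}{2}.
\end{equation}
We fix a total order~$\prec$ on the dyadic intervals along which the scale weakly increases, and we order the boxes accordingly.

\begin{definition}
The \defn{hook} of a chord~$p = (x,y)$, with~$D = D(p)$, is
\[
H(p) := \set{(x,y')}{y' \in D^+, \; y' < y} \cup \set{(x',y)}{x' \in D^-, \; x' < x}.
\]
A set of chords is \defn{spread} if no two of its chords lying in the same box share an endpoint.
\end{definition}

The hook~$H(p)$ is non-crossing and does not contain~$p$. A spread set has weight at most~$1$ in each box.

\begin{lemma}
\label{lem:spread}
For any set~$R$ of chords, the set~$M(R) := \set{p \in R}{H(p) \cap R = \varnothing}$ is spread.
\end{lemma}

\begin{proof}
If two chords of the same box share an endpoint, then one lies in the hook of the other.
\end{proof}

We say that a dyadic interval~$D$ \defn{obstructs} a chord~$q$ if~$D \subsetneq D(q)$ and~$D$ contains an endpoint of~$q$. The obstruction has \defn{depth}~$d \ge 1$ if~$L(D(q)) = 2^d L(D)$.

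\begin{lemma}
\label{lem:obstruction}
Let~$M$ be a spread set and let~$d \ge 1$.
\begin{enumerate}[(i)]
\item Each chord is obstructed at depth~$d$ by at most two dyadic intervals.
\item The chords of~$M$ obstructed at depth~$d$ by a given~$D$ have total weight at most~$2^{1-d}$. Thus all chords of~$M$ obstructed by~$D$ have total weight at most~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each label lies in a single dyadic interval of each scale, which gives~(i). For the same reason, and since~$M$ is spread, each of the~$2L(D)$ labels of~$D$ is an endpoint of at most one chord of~$M$ of weight~$1/(2^d L(D))$. This gives~(ii).
\end{proof}

\subsection{Non-crossing transversals}
\label{subsec:transversals}

The heart of the lower bound is the next statement. It says that a collection of heavy spread sets can be met by a single non-crossing set, provided that the collection is not too large compared with the weights.

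\begin{proposition}
\label{prop:transversal}
There is an absolute constant~$\varepsilon > 0$ with the following property. Let~$D_0$ be a dyadic interval, and let~$M_1, \dots, M_r$ be spread sets of chords~$q$ with~$D(q) \succ D_0$. If
\[
\sum_{i \in [r]} \frac{1}{(1 + w(M_i))^2} \le \varepsilon,
\]
then some non-crossing set of chords with no endpoint in~$D_0$ meets all of~$M_1, \dots, M_r$.
\end{proposition}

\begin{proof}
Choose~$U_0 \ge 8$ such that~$e^{-U/16} + e^{-\sqrt{U}/2} \le U^{-2}$ for all~$U \ge U_0$. Then choose~$\varepsilon > 0$ such that~$\varepsilon \le (1+U_0)^{-2}$ and~$21 \, \varepsilon^{1/6} \le 1/16$. Writing~$U_i := w(M_i)$, the hypothesis gives
\[
U_i \ge U_0 \text{ for all } i
\qquad\text{and}\qquad
\sum_{i \in [r]} U_i^{-2} \le 4\varepsilon < 1.
\]

\smallskip\noindent\emph{Step 1: a random non-crossing set.}
For a dyadic interval~$D$ and~$x \in D^-$, let~$\varphi(D,x)$ be the maximum of~$U_i^{-1/2}$ over all~$i$ such that~$M_i$ has a chord with left endpoint~$x$ in the box of~$D$. Set~$\varphi(D,x) := 0$ if there is no such~$i$. Independently for each~$D$, choose at most one \defn{apex} in~$D^-$, the label~$x$ being chosen with probability~$\varphi(D,x)/L(D)$. The probability~$a_D$ that~$D$ has an apex is the average of~$\varphi(D,\cdot)$ over~$D^-$, which is indeed at most~$1$. By convexity,
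\begin{equation}
\label{eq:sixth}
\sum_D a_D^6 \le \sum_D \sum_{x \in D^-} \frac{\varphi(D,x)^6}{L(D)} \le \sum_{i \in [r]} U_i^{-3} \, w(M_i) \le 4\varepsilon.
\end{equation}

Call a chord \defn{free} if it is obstructed neither by~$D_0$ nor by any interval having an apex. Let~$G$ be the set of free chords~$q \in M_1 \cup \dots \cup M_r$ whose left endpoint is the apex of~$D(q)$.

No chord~$q \in G$ has an endpoint in~$D_0$, since otherwise~$D(q) \succ D_0$ would imply that~$D_0$ obstructs~$q$. Moreover, two chords~$q, q' \in G$ never cross. This is clear if~$D(q)$ and~$D(q')$ are disjoint. If~$D(q) = D(q')$, the chords share their left endpoint. If~$D(q') \subsetneq D(q)$, then~$D(q')$ has an apex, so that~$q$ has no endpoint in~$D(q')$.

We now fix~$i$, and write~$M := M_i$ and~$U := U_i$. It suffices to show that~$\Prob(G \cap M = \varnothing) \le U^{-2}$, since the sum of these probabilities over~$i$ is then less than~$1$.

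\smallskip\noindent\emph{Step 2: half of~$M$ is likely to be free.}
Let~$\kappa_{D,d}$ be the weight of the chords of~$M$ obstructed by~$D$ at depth~$d$, and let~$\kappa_D := \sum_{d \ge 1} \kappa_{D,d}$. Lemma~\ref{lem:obstruction} gives
\[
\kappa_{D,d} \le 2^{1-d}, \qquad \kappa_D \le 2, \qquad\text{and}\qquad \sum_D \kappa_{D,d} \le 2U.
\]
Let~$Y$ be the sum of~$\kappa_D$ over the intervals~$D$ having an apex. By H\"older's inequality and~\eqref{eq:sixth},
\begin{align*}
\Exp(Y) = \sum_{d \ge 1} \sum_D a_D \, \kappa_{D,d}
& \le \sum_{d \ge 1} \Big( \sum_D a_D^6 \, \kappa_{D,d} \Big)^{1/6} \Big( \sum_D \kappa_{D,d} \Big)^{5/6} \\
& \le \sum_{d \ge 1} \big( 4\varepsilon \, 2^{1-d} \big)^{1/6} (2U)^{5/6}
\le 21 \, \varepsilon^{1/6} \, U \le \frac{U}{16}.
\end{align*}
Using independence and the inequality~$e^t - 1 \le 2t$ for~$0 \le t \le 1$, we get
\[
\Exp \big( e^{Y/2} \big) = \prod_D \big( 1 + a_D (e^{\kappa_D/2} - 1) \big) \le e^{\Exp(Y)} \le e^{U/16}.
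\]
Markov's inequality thus yields~$\Prob(Y \ge U/4) \le e^{-U/16}$. The total weight~$F$ of the free chords of~$M$ is at least~$U - Y - \kappa_{D_0}$, and~$\kappa_{D_0} \le 2 \le U/4$. Therefore
\begin{equation}
\label{eq:free}
\Prob(F < U/2) \le e^{-U/16}.
\end{equation}

\smallskip\noindent\emph{Step 3: some free chord is likely to be selected.}
List all dyadic intervals as~$D^1 \prec D^2 \prec \cdots$ and reveal their choices in this order. Let~$F_t$ be the weight of the free chords of~$M$ in the box of~$D^t$. These chords are determined by the first~$t-1$ choices. They have distinct left endpoints~$x$, all satisfying~$\varphi(D^t, x) \ge U^{-1/2}$. Given the first~$t-1$ choices, the probability that~$G \cap M$ meets the box of~$D^t$ is thus at least~$F_t/\sqrt{U}$.

Define~$Z_t := 0$ if~$G \cap M$ meets one of the first~$t$ boxes, and~$Z_t := \exp \big( (F_1 + \dots + F_t)/\sqrt{U} \big)$ otherwise. Since~$(1-s)e^s \le 1$ for all real~$s$, we have~$\Exp(Z_t) \le \Exp(Z_{t-1})$, and~$Z_0 = 1$. Markov's inequality for the last of these variables gives
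\begin{equation}
\label{eq:hit}
\Prob(G \cap M = \varnothing \text{ and } F \ge U/2) \le e^{-\sqrt{U}/2}.
\end{equation}
Adding~\eqref{eq:free} and~\eqref{eq:hit}, we obtain~$\Prob(G \cap M = \varnothing) \le U^{-2}$ by the choice of~$U_0$.
\end{proof}

\subsection{Averaging over chords}
\label{subsec:averaging}

\begin{theorem}
\label{thm:lower}
We have~$\rc(n) = \Omega(n \log n)$.
\end{theorem}

\begin{proof}
Let~$N = 2^h$ be such that~$2N \le n+2 < 4N$. Select~$N$ pairwise non-adjacent vertices of the $(n+2)$-gon, so that all chords between them are diagonals. Let~$\cR$ be a separating family. Since we only consider these chords, we delete all other diagonals from the sets of~$\cR$.

For~$R \in \cR$ and a dyadic interval~$D$, let~$u(R,D) \le 1$ be the weight of~$M(R)$ in the box of~$D$, and let~$U(R,D)$ be its total weight in all later boxes. For~$0 \le u \le 1$ and~$U \ge 0$, we have
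\[
\frac{u}{(1+U)^2} \le 2 \Big( \frac{1}{1+U} - \frac{1}{1+U+u} \Big).
\]
We apply this to~$u(R,D)$ and~$U(R,D)$ and sum over~$D$. The right hand side telescopes, so that
\[
\sum_{p \in M(R)} \frac{w(p)}{\big( 1+U(R,D(p)) \big)^2} \le 2.
\]
Summing now over~$R$, we obtain
\[
\sum_p w(p) \, S(p) \le 2 \, |\cR|,
\qquad\text{where}\qquad
S(p) := \sum_{\substack{R \in \cR \\ p \in M(R)}} \frac{1}{\big( 1+U(R,D(p)) \big)^2}.
\]

We claim that~$S(p) > \varepsilon$ for every chord~$p$. Suppose otherwise. Let~$R_1, \dots, R_r$ be the sets~$R \in \cR$ such that~$p \in M(R)$, and let~$M_i$ be the part of~$M(R_i)$ lying in the boxes after that of~$D_0 := D(p)$. By Lemma~\ref{lem:spread} and Proposition~\ref{prop:transversal}, there is a non-crossing set~$G$ with no endpoint in~$D_0$ which meets~$R_1, \dots, R_r$. All endpoints of the hook~$H(p)$ lie in~$D_0$. Hence~$G \cup H(p)$ is non-crossing, and it does not contain~$p$. But it meets every~$R \in \cR$ containing~$p$, since such a set either is one of the~$R_i$ or meets~$H(p)$. This contradicts the separation property.

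By~\eqref{eq:totalWeight}, we conclude that~$|\cR| \ge \varepsilon N h / 4$, where~$N = 2^h > n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:upper}, Lemma~\ref{lem:rcxc} and Theorem~\ref{thm:lower}.
\end{proof}

\subsection{From associahedra to permutreehedra}
\label{subsec:lowerPermutreehedra}

The lower bound fails for the parallelepiped. It holds, however, all the way between the permutahedron and the associahedra.

\begin{corollary}
For all~$\delta \in \{\noneD, \downD, \upD\}^n$, we have~$\xc(\PT(\delta)) = \Omega(n \log n)$, with an absolute implied constant.
\end{corollary}

\begin{proof}
Let~$J := \delta^{-1}(\downD)$ and~$S := \delta^{-1}(\noneD)$. Exchanging~$\downD$ and~$\upD$ if necessary, we can assume that~$\max(|J|, |S|) \ge n/3$. The intervals of the ordered set~$J$ are admissible, and so are the sets~$J \cup K$ for~$K \subseteq S$. Consider the face of~$\PT(\delta)$ on which the inequalities of~$J$ and of~$J \cup S$ are tight. By~\eqref{eq:f}, its projection to~$\R^J \times \R^S$ is contained in
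\[
\Asso(|J|) \times \big( |J| \, \one + \Perm(|S|) \big).
\]
Conversely, take a point of this product, and complete it to~$x \in \R^n$ by giving the values~$|J|+|S|+1, \dots, n$ to the remaining coordinates. The restriction of~$x$ to~$[n] \ssm J$ then lies in~$|J| \, \one + \Perm(n-|J|)$. For any admissible~$I$, the set~$I \cap J$ is an interval of~$J$, so that
\[
x(I) \ge f(|I \cap J|) + |J| \cdot |I \ssm J| + f(|I \ssm J|) \ge f(|I|).
\]
Equality holds for~$J$, $J \cup S$ and~$[n]$. Hence~$x$ lies on our face, which thus projects onto both factors. We conclude by Theorems~\ref{thm:main} and~\ref{thm:Goemans}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further topics}
\label{sec:further}

We close with three complements to Theorem~\ref{thm:main}.

\subsection{The rectangle covering number}
\label{subsec:rectangleCovering}

Theorem~\ref{thm:lower} is optimal. A better lower bound for~$\xc(\Asso(n))$ therefore cannot come from rectangle coverings.

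\begin{theorem}
We have~$\rc(n) = \Theta(n \log n)$.
\end{theorem}

\begin{proof}
It remains to construct a small separating family. This time, we view the vertices of the polygon as the first~$n+2$ of the labels~$0, \dots, N-1$, where~$n+2 \le N = 2^h < 2(n+2)$. For each dyadic interval~$D$ of scale~$L$, we take the following subsets of its box, and keep only their diagonals:
\begin{enumerate}[(a)]
\item for each~$z \in D$, the chords with endpoint~$z$;
\item for each~$z \in D$, the chords~$(x,y)$ with~$x < z < y$;
\item for each~$d \in \{1, 2, 4, \dots, L\}$, each~$0 \le \sigma < 2L/d$ and each residue~$\rho$ modulo~$6$, the chords~$(x,y)$ with~$\lfloor (y-x)/d \rfloor = \sigma$ and~$\lfloor x/d \rfloor \equiv \rho \pmod 6$.
\end{enumerate}
This makes at most~$28L$ sets for~$D$, hence at most~$14Nh$ sets in total.

Let~$T$ be a triangulation, let~$p = (x,y)$ be a diagonal not in~$T$, and let~$D := D(p)$. Some~$q \in T$ crosses~$p$, and~$q$ has an endpoint in~$D$. If both endpoints of~$q$ lie in~$D^-$ (resp.~in~$D^+$), then~$q$ crosses all chords of the set~(a) for~$z = x$ (resp.~$z = y$). If~$q$ has a single endpoint~$z$ in~$D$, then~$q$ crosses all chords of the set~(b) for this~$z$. In these cases, we have found a set containing~$p$ and disjoint from~$T$.

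Assume now that~$q$ lies in the box of~$D$. The chords of~$T$ in this box are nested. Complete them to a nested sequence~$(x_t, x_t+t)$ of chords of the box, for~$1 \le t < 2L$, so that~$x_t - x_{t+1} \in \{0,1\}$. This sequence contains~$q$, and thus avoids~$p$. For~$t := y-x$, we therefore have~$1 \le |x - x_t| < L$. Choose a power of two~$d \le L$ such that~$2d-1 \le |x-x_t| \le 4d-2$. Whenever~$\lfloor t'/d \rfloor = \lfloor t/d \rfloor$, we get~$d \le |x - x_{t'}| \le 5d-3$, so that
\[
1 \le \big| \lfloor x/d \rfloor - \lfloor x_{t'}/d \rfloor \big| \le 5.
\]
The set~(c) with parameter~$d$ which contains~$p$ is thus disjoint from~$T$.
\end{proof}

\subsection{Dependence on the realization}
\label{subsec:generic}

The upper bound of Theorem~\ref{thm:main} does not extend to all realizations. This follows from the count of parameters used in~\cite{FioriniRothvossTiwary, Padrol}, which we recall.

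\begin{proposition}
Some realization~$P$ of~$\Asso(n)$ has~$\xc(P) \ge (n-1)^{3/2}/3$. Consequently, the ratio between the extension complexities of two realizations can be~$\Omega(\sqrt{n}/\log^2 n)$.
\end{proposition}

\begin{proof}
Let~$d := n-1$. Write a realization in~$\R^d$ with facet inequalities~$\langle a_p, x \rangle \le 1$, one for each of the at least~$d^2/2$ diagonals~$p$. As it is simple, a small perturbation of the vectors~$a_p$ gives a realization~$P$ for which all their coordinates are algebraically independent over~$\mathbb{Q}$.

Let~$m := \xc(P) \ge d$. Passing to slack variables, $P$ is an affine image of the intersection of~$\R_{\ge 0}^m$ with an affine subspace. The subspace and the map are specified by at most~$(m+d)(m+1) \le 4m^2$ real numbers. By Fourier--Motzkin elimination, the coordinates of the~$a_p$ lie in the field generated by these numbers. Hence~$4m^2 \ge d^3/2$, which gives the first claim. The second follows from Theorem~\ref{thm:upper}.
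\end{proof}

\subsection{Cyclohedra and tree associahedra}
\label{subsec:relatives}

The $n$-dimensional cyclohedra of~\cite{HohlwegLange} are affine sections of polytopes~$\PT(\delta)$ with~$\delta \in \{\downD, \upD\}^{2n}$, and they have facets which are realizations of~$\Asso(n)$. We thus obtain the following from Theorem~\ref{thm:main}.

\begin{corollary}
The $n$-dimensional cyclohedra of C.~Hohlweg and C.~Lange have extension complexity~$\Omega(n \log n)$ and~$O(n \log^2 n)$.
\end{corollary}

Finally, let~$\Gamma$ be a tree on~$[n]$. Its graph associahedron is realized by the polytope~$\Asso(\Gamma)$ defined by~$x([n]) = f(n)$ and~$x(I) \ge f(|I|)$ for all sets~$I$ inducing a subtree~\cite{Pilaud}. It may have exponentially many facets.

\begin{corollary}
For any tree~$\Gamma$ on~$[n]$, we have~$\xc(\Asso(\Gamma)) = O(n \log^2 n)$.
\end{corollary}

\begin{proof}
Root~$\Gamma$ at a vertex~$j$ whose deletion leaves components of size at most~$n/2$. The subtrees containing~$j$ form an implication family, in which each vertex implies its parent. By Proposition~\ref{prop:implications}, they cost~$O(n \log n)$ inequalities. Every other subtree lies in a component of~$\Gamma \ssm j$. Recursing on these components gives~$O(\log n)$ generations, each of total cost~$O(n \log n)$.
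\end{proof}

We leave open the exact order of~$\xc(\Asso(n))$, as well as the existence of a realization of the associahedron with extension complexity~$O(n \log n)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
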